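\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\pp}{\bm{P}}
\newcommand{\pq}{\bm{Q}}
\newcommand{\qq}{\bm{q}}
\newcommand{\ee}{\bm{e}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Complemented subspaces of variable exponent spaces]{On the complemented subspace structure of variable exponent Lebesgue spaces}
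\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an arbitrary variable exponent $\pp\colon\Omega\to(0,\infty]$ on a $\sigma$-finite measure space, we describe a set $\Lambda(\pp)$ such that the subsymmetric sequence spaces complemented in $L_{\pp}$ are exactly the spaces $\ell_r$, $r\in\Lambda(\pp)$. Ansorena and Bello obtained this for exponents bounded away from zero and infinity. We also dispense with subsymmetry: every complemented semi-normalized unconditional basic sequence has a subsequence equivalent to one of these $\ell_r$-bases and, if $\pp\ge1$, every infinite-dimensional complemented subspace contains one of these spaces $\ell_r$ complementably. As an application, we show that the isomorphism class of a nonatomic space $L_{\pp}$ determines the null sets of the distribution of $\pp$ on $(1,\infty)\setminus\{2\}$.
\end{abstract}
\maketitle

\section{Introduction}\noindent
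Variable exponent Lebesgue spaces $L_{\pp}$, also called Nakano spaces, are best known for their role in harmonic analysis and in equations with nonstandard growth (see \cite{DHHR}). They are also a natural test for the isomorphic theory of Banach spaces, since they are assembled from $L_p$-spaces and yet fail to be rearrangement invariant. Here we ask which spaces are direct summands of $L_{\pp}$, and how much of the exponent these summands remember.

For constant exponents the basic answers are classical. Kadec and Pe{\l}czy\'nski \cite{KP} proved that, if $1<p<\infty$, every infinite-dimensional complemented subspace of $L_p$ contains a complemented copy of $\ell_p$ or $\ell_2$, and that the canonical bases of these two spaces are the only complemented subsymmetric basic sequences of $L_p$. Lindenstrauss and Pe{\l}czy\'nski \cite{LP} dealt with unconditional bases of $\mathcal L_1$-spaces and $\mathcal L_\infty$-spaces.

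As for variable exponents, Hern\'andez and Ruiz \cite{HR} found a complemented copy of $\ell_r$ in $L_{\pp}$ for each $r\in[1,\infty)$ in the essential range of $\pp$. Ruiz and S\'anchez \cite{RS} characterized the separable Nakano spaces that are subprojective. The survey \cite{FHRS} asks when $L_{\pp}$ contains a copy of $L_q$, $2<q<\infty$, apart from the trivial case in which $\pp=q$ on a nonnull set.

Our starting point is the work of Ansorena and Bello \cite[Section~5]{AB}. Relying on their dichotomy from \cite{ABpos}, they classified the complemented subsymmetric sequence spaces of $L_{\pp}$ when $\pp$ is bounded away from zero and infinity and the measure is nonatomic or is the counting measure on $\NN$. They are the spaces $\ell_r$ with $r$ in a certain part of the essential range of $\pp$ and, possibly, $\ell_2$. Their proof goes through duality for Orlicz functions. The upper bound on $\pp$ makes $L_{\pp}$ order continuous, and the lower bound makes it locally bounded.

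In this paper we remove all these hypotheses on the exponent and the measure (Corollary~\ref{cor:subsym}). The relevant set of indices, $\Lambda(\pp)$, is given in Definition~\ref{def:Lambda}. We then weaken the hypotheses on the subspace. Every complemented semi-normalized unconditional basic sequence has a subsequence equivalent to the $\ell_r$-basis for some $r\in\Lambda(\pp)$ (Theorem~\ref{thm:main}). If the sequence is disjointly supported, the whole of it is equivalent to the canonical basis of a Bourgin--Nakano space (Theorem~\ref{thm:disjoint}). If $\pp\ge1$, no basis is needed: every infinite-dimensional complemented subspace contains a complemented copy of $\ell_r$ for some $r\in\Lambda(\pp)$ (Theorem~\ref{thm:subspace}).

These results depend on $\pp$ only through $\Lambda(\pp)$, but their proof yields a much finer invariant. If a nonatomic space $L_{\pq}$ is complemented in $L_{\pp}$, then on $(1,\infty)\setminus\{2\}$ the distribution of $\pq$ is absolutely continuous with respect to that of $\pp$ (Theorem~\ref{thm:distribution}). This answers the question in \cite{FHRS} for complemented copies of $L_q$; we do not settle it for uncomplemented ones. It also gives the isomorphic classification of the spaces built from injective exponents $[0,1]\to(1,\infty)$. Isometric lattice embeddings were already known to preserve the exponent (see \cite[Theorem~1.10]{BY}).

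Several of our tools are borrowed. Cutting a complemented disjoint sequence at a median is an idea of Casazza and Kalton \cite[Section~5]{CK}, whose results cover Nakano sequence spaces with monotone exponents. The use of equi-integrability comes from \cite{KP}, and our argument at infinity adapts that of \cite{LP} for $\mathcal L_\infty$-spaces. Averaging over signs on fine partitions is in the spirit of \cite{JMST,KalMem}.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation and exhibits the complemented copies of $\ell_r$. Section~\ref{sec:links} studies factorizations through $L_{\pp}$ of operators with large diagonal, and is the technical core. Sections~\ref{sec:sequences}, \ref{sec:subspaces} and \ref{sec:functions} contain the main results, on basic sequences, arbitrary subspaces and function spaces, respectively.

\section{Lebesgue spaces with arbitrary exponent}\label{sec:prelim}\noindent
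Scalars are real or complex; the quoted results on real lattices pass to complexifications by taking real and imaginary parts. A space $\YY$ \emph{complementably embeds} into $\XX$ if there are continuous linear maps $T\colon\YY\to\XX$ and $V\colon\XX\to\YY$ with $VT=\Id_\YY$. Sets are measurable and are identified modulo null sets. We write $\chi_A$ also for the operator of multiplication by $\chi_A$.

\subsection{Basic estimates}
A \emph{variable exponent} on a $\sigma$-finite measure space $(\Omega,\Sigma,\mu)$ is a measurable map $\pp\colon\Omega\to(0,\infty]$. Put
\[
\rho(f)=\int_\Omega\abs{f}^{\pp}\,d\mu,
\]
where $t^\infty=0$ if $t\le1$ and $t^\infty=\infty$ if $t>1$. The space $L_{\pp}$ consists of the functions $f$ with $\rho(tf)<\infty$ for some $t>0$. The sets $\{f\colon\rho(f/u)<\theta\}$, $u,\theta>0$, form a basis of neighbourhoods of zero. We denote by $L_{\pp}(A)$ the space of functions in $L_{\pp}$ supported on $A$, by $R(\pp)\subseteq[0,\infty]$ the essential range of $\pp$, and by $\pp^-$ and $\pp^+$ the minimum and maximum of $R(\pp)$. The counting measure on $\NN$ and a sequence $\qq=(q_n)_{n=1}^\infty$ give the Bourgin--Nakano space $\ell_{\qq}$.

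If $w>0$, multiplication by $w^{1/\pp}$ maps the space over $w\,d\mu$ onto the space over $\mu$ and preserves $\rho$. So, except when dealing with $\ell_{\qq}$, \emph{we assume that $\mu$ is a probability measure}. Let $\Omega_d$ be the union of the atoms, and set
\[
\Omega_c=\{\pp\ge1\}\setminus\Omega_d,\qquad\Omega_0=\{\pp<1\}\setminus\Omega_d.
\]

If $\pp^->0$, then $L_{\pp}$ is a quasi-Banach lattice under $\norm{f}=\inf\{t>0\colon\rho(f/t)\le1\}$, and the following standard facts hold (see \cite[Section~2]{AB} and \cite{DHHR}).
\begin{enumerate}[label=(P.\arabic*),leftmargin=*]
\item $\norm{f}\le1$ if and only if $\rho(f)\le1$, and sets on which $\rho$ is bounded are bounded.
\item\label{P:convex} If $\pp\ge p$, then $L_{\pp}$ is lattice $p$-convex with constant one, and $L_\infty\subseteq L_{\pp}\subseteq L_p$ continuously.
\item\label{P:sup} If $\norm{f_j}\le1$, $f_j$ is supported on $\{\pp\ge k_j\}$, and $\sum_j2^{-k_j}\le1$, then $\norm{\sup_j\abs{f_j}}\le2$.
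\item\label{P:dual} If $\pp^+<\infty$, then $L_{\pp}$ is order continuous, $\rho(f/\norm{f})=1$ for $f\ne0$, and each functional $x^*$ is given by integration against a function $g$ with $\norm{g}_1\le\norm{x^*}$ that vanishes on $\Omega_0$.
\item If $\pp\ge1$ and $\pp^+<\infty$, then $L_{\pp}$ contains no copy of $c_0$, and its dual is $L_{\pp'}$ up to an equivalent norm, where $1/\pp+1/\pp'=1$.
\end{enumerate}
Fact \ref{P:sup} follows from $\rho(\sup_j\abs{f_j}/2)\le\sum_j\rho(f_j/2)$. If the last assertion in \ref{P:dual} failed, there would be $p<1$ and a nonnull subset of $\Omega_0$ all of whose subsets $A$ satisfy $\mu(A)\lesssim\norm{\chi_A}\le\mu(A)^{1/p}$, which is absurd.

The next two lemmas control the two ends of the range of $\pp$.

\begin{lemma}\label{lem:zero}
Suppose that $T$ and $V$ witness that a quasi-Banach space $\YY$ complementably embeds into $L_{\pp}$. If $\varepsilon>0$ is small enough, then $\chi_{\{\pp\ge\varepsilon\}}T\colon\YY\to L_{\pp}(\{\pp\ge\varepsilon\})$ has a bounded left inverse.
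\end{lemma}

\begin{proof}
There are $u,\theta>0$ such that $\norm{Vf}\le1$ whenever $\rho(f/u)<\theta$. There is $t>0$ such that $\rho(tTy)<\theta/2$ whenever $\norm{y}\le1$. For such $y$ we have $\rho(2^{1/\varepsilon}t\chi_{\{\pp<\varepsilon\}}Ty)<\theta$. Hence $\norm{V\chi_{\{\pp<\varepsilon\}}T}\le2^{-1/\varepsilon}/(ut)$, and $V\chi_{\{\pp\ge\varepsilon\}}T$ is invertible for small $\varepsilon$.
\end{proof}

We denote the unit vectors by $(\ee_n)_{n=1}^\infty$.

\begin{lemma}\label{lem:Ros}
Let $\XX=L_{\pp}(\{\pp>2\})$, and let $\YY$ be a Banach space with no copy of $\ell_\infty$. Then $\lim_n\norm{UJ\ee_n}=0$ for all bounded operators $J\colon c_0\to\XX$ and $U\colon\XX\to\YY$.
\end{lemma}

\begin{proof}
Since $\XX$ is isomorphic to the dual of $L_{\pp'}(\{\pp>2\})$, $J$ extends to $\ell_\infty$. By Rosenthal's theorem \cite[Proposition~1.2]{Ros}, an operator on $\ell_\infty$ whose values at the unit vectors do not tend to zero is an isomorphism on a copy of $\ell_\infty$.
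\end{proof}

\subsection{Sequence spaces}
By a \emph{sequence space} we mean a quasi-Banach lattice $\Sym$ that is an order ideal of the space of all scalar sequences, contains $c_{00}$, and satisfies $\norm{\ee_n}_\Sym\approx1$. After renorming, any semi-normalized unconditional basis of a quasi-Banach space is the unit vector system of a sequence space. We call $\Sym$ \emph{subsymmetric} if its unit vector system is equivalent to all its subsequences and it has the Fatou property, that is, $\norm{a}_\Sym\approx\sup_N\norm{a\chi_{[1,N]}}_\Sym$ for all sequences $a$. This includes the subsymmetric spaces considered in \cite{AB}.

A quasi-Banach lattice is \emph{$L$-convex} if it is lattice $p$-convex for some $p>0$. We need two results of Kalton. For Banach lattices the first is due to Krivine.

\begin{theorem}[{\cite[Theorems~3.3 and 4.2]{Kal}}]\label{thm:Kalton}\leavevmode
\begin{enumerate}[label=(\roman*)]
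\item If $U$ is a bounded operator between $L$-convex quasi-Banach lattices, there is a constant $C$ such that, for all finite families $(f_j)$,
\[
\Big\|\Big(\sum_j\abs{Uf_j}^2\Big)^{1/2}\Big\|\le C\Big\|\Big(\sum_j\abs{f_j}^2\Big)^{1/2}\Big\|.
\]
\item A quasi-Banach lattice that is linearly isomorphic to a subspace of an $L$-convex quasi-Banach lattice is $L$-convex.
\end{enumerate}
\end{theorem}

\subsection{Complemented copies of $\ell_r$}
Given $p,q\in(0,\infty]$ and $n\in\NN$,
\begin{equation}\label{eq:Young}
(t/2)^p\le t^q+2^{-n},\qquad0\le t\le1,\quad\abs{1/p-1/q}\le1/n.
\end{equation}
This is clear if $p\ge q$ or $q=\infty$. Otherwise, Young's inequality gives $(t/2)^p\le t^q+2^{-s}$, where $1/s=1/p-1/q$. In particular, $\ell_{\qq}=\ell_r$ if $\abs{1/q_n-1/r}\le1/n$ for all $n$.

\begin{lemma}\label{lem:blocks}
Let $\qq=(q_n)_{n=1}^\infty$ in $(0,\infty]$ be bounded away from zero. Let $(A_n)_{n=1}^\infty$ be pairwise disjoint nonnull sets with $\abs{1/\pp-1/q_n}\le1/n$ on $A_n$. If $f_n\in L_{\pp}(A_n)$ and $f_n^*\in L_{\pp}(A_n)^*$ have uniformly bounded norms, then
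\[
a\mapsto\sum_na_nf_n,\qquad f\mapsto(f_n^*(f\chi_{A_n}))_{n=1}^\infty
\]
are bounded operators from $\ell_{\qq}$ into $L_{\pp}$ and from $L_{\pp}$ into $\ell_{\qq}$, respectively. If no $A_n$ meets $\Omega_0$, then $\ell_{\qq}$ complementably embeds into $L_{\pp}$ with disjointly supported unit vectors.
\end{lemma}

\begin{proof}
The exponent is bounded away from zero on $\bigcup_nA_n$, and we may work in this set. If $\norm{f_n}\le1$ and $\sum_n\abs{a_n}^{q_n}\le1$, then \eqref{eq:Young} gives $\rho(\sum_na_nf_n/2)\le2$.

Now let $\norm{f}\le1$, put $b_n=\norm{f\chi_{A_n}}$, and let $s_n$ be the essential supremum of $\pp$ on $A_n$. We have $b_n^{s_n}\le\rho(f\chi_{A_n})$, by \ref{P:dual} if $s_n<\infty$ and trivially otherwise. By \eqref{eq:Young}, $\sum_n(b_n/2)^{q_n}\le2$. So both operators are bounded.

If $A_n$ does not meet $\Omega_0$, it contains an atom or a nonnull set where $\pp\ge1$. Hence we can choose $f_n$ and $f_n^*$ of norm one with $f_n^*(f_n)=1$.
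\end{proof}

\begin{definition}\label{def:Lambda}
Let $A(\pp)$ be the set of all $r\in(0,\infty]$ each of whose neighbourhoods contains the value of $\pp$ on infinitely many atoms. Set $E(\pp)=R(\pp|_{\Omega_c})\cup A(\pp)$ and
\[
\Lambda(\pp)=\begin{cases}E(\pp)\cup\{2\}&\text{if }\mu(\Omega_c\cap\{1<\pp<\infty\})>0,\\E(\pp)&\text{otherwise.}\end{cases}
\]
\end{definition}

Thus $r\in(0,\infty]$ belongs to $E(\pp)$ if and only if there is no neighbourhood $W$ of $r$ for which $\pp^{-1}(W)\setminus\Omega_0$ is a finite, possibly empty, union of atoms. Restricting $\pp$ to a subset can only shrink $\Lambda(\pp)$. For bounded exponents the next result is in \cite{HR,AB}.

\begin{proposition}\label{prop:exist}
If $r\in\Lambda(\pp)$, then $\ell_r$ complementably embeds into $L_{\pp}$.
\end{proposition}

\begin{proof}
Let $r\in E(\pp)$ and $B_n=\{\abs{1/\pp-1/r}\le1/n\}\setminus\Omega_0$. Either $\bigcap_nB_n$ contains infinitely many disjoint nonnull sets, or $B_n\setminus B_{n+1}$ is nonnull for infinitely many $n$. In both cases there are disjoint nonnull sets $A_n\subseteq B_n$, and Lemma~\ref{lem:blocks} applies.

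If $r\in\Lambda(\pp)\setminus E(\pp)$, then $r=2$ and there is a nonnull set $B\subseteq\Omega_c$ on which $1<p\le\pp\le q<\infty$. Since $L_q(B)\subseteq L_{\pp}(B)\subseteq L_p(B)$, Khintchine's inequalities show that a Rademacher sequence over $B$ spans a complemented copy of $\ell_2$.
\end{proof}

\section{Factorizations with large diagonal}\label{sec:links}\noindent
In this section $\pp^->0$ and $\Sym$ is an $L$-convex sequence space.

\begin{definition}
A \emph{link} between $\Sym$ and $L_{\pp}$ is a pair of bounded operators $T\colon\Sym\to L_{\pp}$ and $V\colon L_{\pp}\to\Sym$ such that $\inf_n\abs{x_n^*(x_n)}>0$, where $x_n=T\ee_n$ and $x_n^*(f)$ is the $n$th coordinate of $Vf$. Its \emph{masses} are the set functions
\[
m_n(A)=\sup\{\abs{x_n^*(u)}\colon\abs{u}\le\abs{x_n}\chi_A\},\quad A\in\Sigma.
\]
\end{definition}

We fix a link for the rest of the section. Restricting to an infinite set of coordinates gives another link, so we can pass to subsequences. The sequences $(x_n)$ and $(x_n^*)$ are bounded, $m_n$ is finitely additive, and
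\[
\abs{x_n^*(x_n\chi_A)}\le m_n(A)\le\norm{x_n^*}\norm{x_n\chi_A}.
\]
By \ref{P:dual} there is a function $g_n$ on $\{\pp<\infty\}$ that represents $x_n^*$ on every space $L_{\pp}(\{\pp\le k\})$, $k<\infty$. So $m_n(A)=\int_A\abs{x_ng_n}\,d\mu$ whenever $\pp$ is bounded on $A$. In particular, $m_n(\Omega_0)=0$. In general, $m_n$ need not be countably additive.

\begin{lemma}\label{lem:atom}
If $F$ is an atom, then $\sum_nm_n(F)<\infty$.
\end{lemma}

\begin{proof}
Let $b=V\chi_F$. Then $m_n(F)$ is the modulus of the value of $b_nx_n$ on $F$. So, for suitable unimodular scalars $\theta_n$, the sum $\sum_{n\le N}m_n(F)$ is the value of $T(\sum_{n\le N}\theta_nb_n\ee_n)$ on $F$. This value is at most $\norm{T}\norm{b}_\Sym/\norm{\chi_F}$.
\end{proof}

The quasi-norm of $\Sym$ can be computed from any portion of the functions $x_n$ that carries a fixed amount of mass. This will replace duality.

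\begin{lemma}\label{lem:local}
For each $\delta>0$ there is a constant $C$ such that, for all sets $(A_n)_{n=1}^\infty$ with $\inf_nm_n(A_n)\ge\delta$ and all $a\in c_{00}$,
\[
\frac1C\norm{a}_\Sym\le\Big\|\Big(\sum_n\abs{a_nx_n}^2\chi_{A_n}\Big)^{1/2}\Big\|\le C\norm{a}_\Sym.
\]
\end{lemma}

\begin{proof}
For the right-hand inequality, apply Theorem~\ref{thm:Kalton}(i) to $T$ and $(a_n\ee_n)$. For the other one, pick $u_n$ with $\abs{u_n}\le\abs{x_n}\chi_{A_n}$ and $\abs{x_n^*(u_n)}\ge\delta/2$. Coordinatewise,
\[
\frac\delta2\abs{a}\le\Big(\sum_n\abs{V(a_nu_n)}^2\Big)^{1/2}.
\]
Now apply Theorem~\ref{thm:Kalton}(i) to $V$.
\end{proof}

\begin{proposition}\label{prop:median}
Suppose that $\inf_nm_n(A_n)>0$ for some pairwise disjoint sets $(A_n)_{n=1}^\infty$. Then there are $q_n\in R(\pp|_{A_n\setminus\Omega_0})$ such that the unit vector systems of $\Sym$ and $\ell_{\qq}$ are equivalent. Moreover, a subsequence of them is equivalent to the $\ell_r$-basis for some $r\in E(\pp)$ that is a limit point of $\qq$.
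\end{proposition}

\begin{proof}
We may assume that $A_n$ does not meet $\Omega_0$ and that $m_n(A_n)\ge2\delta>0$. With the convention $\inf\emptyset=\infty$, let
\[
q_n=\inf\{q\in(0,\infty)\colon m_n(A_n\cap\{\pp\le q\})\ge\delta\}.
\]
Put $A_n^-=A_n\cap\{\pp\le q_n\}$. Put $A_n^+=A_n\cap\{\pp\ge q_n\}$ if $q_n<\infty$, and $A_n^+=A_n\cap\{\pp>n\}$ if $q_n=\infty$. Since $m_n$ is a measure on the sets where $\pp$ is bounded, $q_n\in R(\pp|_{A_n})$ and $m_n(A_n^\pm)\ge\delta$. By Lemma~\ref{lem:local},
\[
\Big\|\sum_na_nx_n\chi_{A_n^-}\Big\|\approx\norm{a}_\Sym\approx\Big\|\sum_na_nx_n\chi_{A_n^+}\Big\|,\quad a\in c_{00}.
\]

Let $M=\sup_n\norm{x_n}$. If $\sum_n\abs{a_n}^{q_n}\le1$, then
\[
\rho\Big(\frac1{2M}\sum_na_nx_n\chi_{A_n^+}\Big)\le\sum_{q_n<\infty}\abs{a_n}^{q_n}+\sum_{q_n=\infty}2^{-n}\le2.
\]
So $\norm{a}_\Sym\lesssim\norm{a}_{\ell_{\qq}}$.

Conversely, there is $c>0$ with $\norm{x_n\chi_{A_n^-}}>c$, hence $\rho(x_n\chi_{A_n^-}/c)>1$, for all $n$. If $\norm{\sum_na_nx_n\chi_{A_n^-}}\le c$, then $\abs{a_n}\le1$ for all $n$, and
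\[
\sum_n\abs{a_n}^{q_n}\le\sum_n\rho(a_nx_n\chi_{A_n^-}/c)\le1.
\]
So $\norm{a}_{\ell_{\qq}}\lesssim\norm{a}_\Sym$.

Finally, choose $r\in[\pp^-,\infty]$ and a subsequence with $\abs{1/q_{n_j}-1/r}\le1/j$, and use \eqref{eq:Young}. For each neighbourhood $W$ of $r$, the set $\pp^{-1}(W)\setminus\Omega_0$ meets infinitely many $A_n$ in nonnull sets. Thus $r\in E(\pp)$.
\end{proof}

\begin{corollary}\label{cor:equi}
Let $H$ be a set on which $\pp$ is bounded. Suppose that no subsequence of the unit vector system of $\Sym$ is equivalent to the $\ell_r$-basis for any $r\in E(\pp)\cap R(\pp|_H)$. Then $(x_ng_n\chi_H)_{n=1}^\infty$ is equi-integrable, and $\lim_nm_n(H\cap\Omega_d)=0$.
\end{corollary}

\begin{proof}
If this bounded sequence of $L_1$ is not equi-integrable, there are a subsequence and pairwise disjoint sets $A_j\subseteq H$ with $\inf_jm_{n_j}(A_j)>0$. Proposition~\ref{prop:median} rules this out. The second assertion follows from the first and Lemma~\ref{lem:atom}, since $\Omega_d$ differs from a finite union of atoms by a set of arbitrarily small measure.
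\end{proof}

\begin{theorem}\label{thm:link}
Let $\pp^->0$. If there is a link between an $L$-convex sequence space $\Sym$ and $L_{\pp}$, then the unit vector system of $\Sym$ has a subsequence equivalent to the $\ell_r$-basis for some $r\in\Lambda(\pp)$.
\end{theorem}

\begin{proof}
Choose $\delta>0$ with $m_n(\Omega)\ge3\delta$ for all $n$. After passing to a subsequence, one of the following cases occurs.

\smallskip\noindent\emph{Case 1: $m_n(\{\pp>k\})\ge\delta$ for all $n,k\in\NN$.}
By Lemma~\ref{lem:atom}, no set $\{\pp>k\}$ is a finite union of atoms. So $\infty\in E(\pp)$. Lemma~\ref{lem:local} and the $2$-convexity of $L_{\pp}(\{\pp>2\})$ give $\norm{a}_\Sym\lesssim\norm{a}_2$. Hence there is $M$ such that $\norm{Ta}\le M\norm{a}_2$ for $a\in c_{00}$.

Fix $N\in\NN$ and a finite $1/2$-net $\mathcal N$ of the unit sphere of $\ell_2^N$. Pointwise,
\[
\Big(\sum_{n\le N}\abs{x_n}^2\Big)^{1/2}\le2\max_{a\in\mathcal N}\abs{Ta}.
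\]
Take $k$ with $2^k\ge\abs{\mathcal N}$. By \ref{P:sup}, the restriction of the right-hand side to $\{\pp>k\}$ has norm at most $4M$. Lemma~\ref{lem:local} now gives $\norm{\sum_{n\le N}\ee_n}_\Sym\le4CM$, where $C$ does not depend on $k$ or $N$. Therefore $\norm{a}_\Sym\approx\norm{a}_\infty$ for $a\in c_{00}$.

\smallskip\noindent\emph{Case 2: for each $n$ there is $k$ with $m_n(\{\pp>k\})<\delta$, and for each $k$ there are infinitely many $n$ with $m_n(\{\pp\le k\})<\delta$.}
We recursively choose increasing sequences $(k_j)$ and $(n_j)$ with $m_{n_j}(\{\pp\le k_j\})<\delta$ and $m_{n_j}(\{\pp>k_{j+1}\})<\delta$. Proposition~\ref{prop:median} applies to the sets $\{k_j<\pp\le k_{j+1}\}$.

\smallskip\noindent\emph{Case 3: there is $k\in\NN$ such that $H=\{\pp\le k\}$ satisfies $m_n(H)\ge\delta$ for all $n$.}
We may assume that the hypothesis of Corollary~\ref{cor:equi} holds, for otherwise we are done. Thus $(x_ng_n\chi_H)$ is equi-integrable. The sequences $(x_n)$ and $(g_n\chi_H)$ are bounded in $L_{\pp^-}$ and $L_1$, hence in measure. So there is $L$ such that
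\[
m_n(H\cap\{\max(\abs{x_n},\abs{g_n})>L\})\le\delta/4,\quad n\in\NN.
\]
Consequently, the sets
\[
B_n=H\cap\{\abs{x_n}\le L,\ \abs{g_n}\le L,\ \abs{x_ng_n}\ge\delta/4\}
\]
satisfy $m_n(B_n)\ge\delta/2$ and $\mu(B_n)\ge\eta:=\delta/(2L^2)$. On $B_n$, both $\abs{x_n}$ and $\abs{g_n}$ lie between $\delta/(4L)$ and $L$. By Lemma~\ref{lem:local},
\[
\norm{a}_\Sym\approx\big\|\phi_a^{1/2}\big\|,\quad\text{where }\phi_a=\sum_n\abs{a_n}^2\chi_{B_n},\ a\in c_{00}.
\]
If $\norm{a}_2=1$, then $0\le\phi_a\le1$ and $\int\phi_a\,d\mu\ge\eta$, whence $\mu(\{\phi_a\ge\eta/2\})\ge\eta/2$. By \ref{P:convex}, $\norm{a}_\Sym\approx\norm{a}_2$.

It remains to see that $2\in\Lambda(\pp)$. If not, $\Omega_c\cap\{1<\pp<\infty\}$ is null. Since $m_n(\Omega_0)=0$ and $m_n(H\cap\Omega_d)\to0$, the set $D=\{\pp=1\}$ satisfies $m_n(B_n\cap D)\ge\delta/4$ for large $n$. It follows that $\sum_n\int_D\abs{g_n}^2\,d\mu=\infty$. However, $V$ restricts to a bounded operator $f\mapsto(\int_Dfg_n\,d\mu)_{n=1}^\infty$ from $L_1(D)$ into $\ell_2$. This forces $\sum_n\abs{g_n}^2\in L_\infty(D)$, a contradiction.
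\end{proof}

\section{Complemented unconditional sequences}\label{sec:sequences}\noindent
Here $\pp\colon\Omega\to(0,\infty]$ is an arbitrary variable exponent on a $\sigma$-finite measure space. Suppose that a sequence space $\Sym$ complementably embeds into $L_{\pp}$. By Lemma~\ref{lem:zero} we can restrict $\pp$ so that $\pp^->0$, and this preserves disjointness of the images of the unit vectors. By Theorem~\ref{thm:Kalton}(ii), $\Sym$ is then $L$-convex. So the embedding and its left inverse form a link. We use this reduction in the next two proofs.

\begin{theorem}\label{thm:disjoint}
Suppose that a sequence space $\Sym$ complementably embeds into $L_{\pp}$ with disjointly supported unit vectors. Then its unit vector system is equivalent to that of $\ell_{\qq}$ for a sequence $\qq=(q_n)_{n=1}^\infty$ such that
\begin{itemize}
\item $\inf_nq_n>0$, and
\item $q_n\in R(\pp|_{A_n})$ for some pairwise disjoint sets $A_n\subseteq\Omega\setminus\Omega_0$.
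\end{itemize}
Conversely, every such space $\ell_{\qq}$ complementably embeds into $L_{\pp}$ with disjointly supported unit vectors.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:median} to the supports of the functions $x_n$. For the converse, apply Lemma~\ref{lem:blocks} to the sets $A_n\cap\{\abs{1/\pp-1/q_n}\le1/n\}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\pp$ be any variable exponent on a $\sigma$-finite measure space, and let $\Sym$ be a sequence space that complementably embeds into $L_{\pp}$. Then the unit vector system of $\Sym$ has a subsequence equivalent to the $\ell_r$-basis for some $r\in\Lambda(\pp)$. If $c_{00}$ is dense in $\Sym$, then $r<\infty$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:link}. If $c_{00}$ is dense and $r=\infty$, then $c_0$ is complemented in $\Sym$. Hence there are $T\colon c_0\to L_{\pp}$ and $V\colon L_{\pp}\to c_0$ with $VT=\Id$. By Lemma~\ref{lem:Ros}, $V\chi_{\{\pp>2\}}T\ee_n\to0$. Discarding finitely many coordinates, we obtain a link between $c_0$ and $L_{\pp}(\{\pp\le2\})$. This contradicts Theorem~\ref{thm:link}.
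\end{proof}

\begin{corollary}\label{cor:subsym}
Let $\pp$ be any variable exponent on a $\sigma$-finite measure space. Given a subsymmetric sequence space $\Sym$, the following are equivalent.
\begin{itemize}
\item $\Sym$ complementably embeds into $L_{\pp}$.
\item $\Sym=\ell_r$ for some $r\in\Lambda(\pp)$.
\end{itemize}
Likewise, up to equivalence, the complemented subsymmetric basic sequences of $L_{\pp}$ are the $\ell_r$-bases with $r\in\Lambda(\pp)\setminus\{\infty\}$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:exist}.
\end{proof}

When $\pp^-=0$, basic sequences are understood to span locally bounded subspaces. When $0<\pp^-\le\pp^+<\infty$, Corollary~\ref{cor:subsym} gives back the lists in \cite[Section~5]{AB}, both for nonatomic measures and for the counting measure.

\section{Complemented subspaces without a basis}\label{sec:subspaces}\noindent
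In this section $\pp\ge1$, so that $L_{\pp}$ is a Banach space. We use the following classical facts.
\begin{enumerate}[label=(B.\arabic*),leftmargin=*]
\item\label{B:Fred} Let $\YY$ be a Banach space, and let $K_1,K_2$ be operators on $\YY$ with $\norm{K_1}<1$ and $K_2$ strictly singular. Then $\Id-K_1-K_2$ is Fredholm \cite[Proposition~2.c.10]{LT1}. If it factors through $\XX$, it follows that a closed finite-codimensional subspace of $\YY$ complementably embeds into $\XX$.
\item\label{B:AM} An operator from an AM-space into a Banach space with no copy of $c_0$ is weakly compact, and AM-spaces have the Dunford--Pettis property (see \cite[Chapter~5]{AlBu}). Hence such an operator is strictly singular.
\item\label{B:BP} If $\YY$ contains no copy of $c_0$, then $J\ee_n\to0$ for every operator $J\colon c_0\to\YY$. If $\YY^*$ contains a copy of $c_0$, then $\ell_1$ complementably embeds into $\YY$ (see \cite[Section~2.e]{LT1}).
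\end{enumerate}

\begin{lemma}\label{lem:cut}
Let $\YY$ be a complemented subspace of $L_{\pp}$ with no copy of $\ell_\infty$. Then a closed finite-codimensional subspace of $\YY$ complementably embeds into $L_{\pp}(\{\pp\le k\})$ for some $k\in\NN$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a projection onto $\YY$. Given $J\colon c_0\to\YY$, we have $\chi_{\{\pp\le2\}}J\ee_n\to0$ by \ref{B:BP}, and $\Pi\chi_{\{\pp>2\}}J\ee_n\to0$ by Lemma~\ref{lem:Ros}. So $J\ee_n\to0$, and $\YY$ contains no copy of $c_0$.

We claim that the operators $\Pi_k=\Pi\chi_{\{\pp\le k\}}$ converge in norm. Otherwise there are integers $2\le k_1<l_1<k_2<l_2<\cdots$ and normalized functions $f_j$ supported on $\{k_j<\pp\le l_j\}$ with $\inf_j\norm{\Pi f_j}>0$. By \ref{P:sup}, $\ee_j\mapsto f_j$ defines a bounded operator on $c_0$. This contradicts Lemma~\ref{lem:Ros}.

Let $\Pi_\infty=\lim_k\Pi_k$ and $K=\Pi-\Pi_\infty$. Then
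\[
\norm{Kf}\le\norm{\Pi}N(f),\quad\text{where }N(f)=\lim_k\norm{f\chi_{\{\pp>k\}}}.
\]
By \ref{P:convex}, the lattice seminorm $N$ satisfies $N(\abs{f}\vee\abs{g})=\max\{N(f),N(g)\}$. So $K\colon L_{\pp}\to\YY$ factors through an AM-space, and it is strictly singular by \ref{B:AM}. On $\YY$ we have $\Pi_k=\Id-(\Pi_\infty-\Pi_k)-K$. Apply \ref{B:Fred} with $k$ large.
\end{proof}

The next lemma is essentially the subprojectivity theorem of \cite{RS}. We include a proof that covers all measures.

\begin{lemma}\label{lem:subproj}
Let $2\le\pp^-\le\pp^+<\infty$. Every infinite-dimensional closed subspace $\YY$ of $L_{\pp}$ contains, for some $r\in[2,\infty)$, a copy of $\ell_r$ that is complemented in $L_{\pp}$.
\end{lemma}

\begin{proof}
If the norms of $L_{\pp}$ and $L_2$ are equivalent on $\YY$, we use the orthogonal projection onto a separable infinite-dimensional subspace of $\YY$. Otherwise, $\YY$ has a normalized sequence that tends to zero in measure. By order continuity, there are $y_n\in\YY$ and normalized disjointly supported $f_n$ with $\norm{y_n-f_n}\to0$.

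Let $\nu_n$ be the image under $\pp$ of the probability measure $\abs{f_n}^{\pp}d\mu$. We may assume that $(\nu_n)$ converges weakly to a probability measure $\nu$. Let $r$ be the minimum of the support of $\nu$. For $N\in\NN$, define $t_N\in(0,1]$ by $N\int t_N^p\,d\nu(p)=1$. Then $t_N\to0$ and, for each $\varepsilon>0$,
\[
\alpha_{N,\varepsilon}:=N\int_{\abs{p-r}\ge\varepsilon}t_N^p\,d\nu(p)\le\frac{t_N^{\varepsilon/2}}{\nu([r,r+\varepsilon/2])}\xrightarrow[N\to\infty]{}0.
\]
The blocks $z_{N,m}=t_N\sum_{n=m+1}^{m+N}f_n$ satisfy
\[
\lim_m\rho(z_{N,m})=1,\qquad\limsup_m\rho(z_{N,m}\chi_{\{\abs{\pp-r}\ge\varepsilon\}})\le\alpha_{N,\varepsilon},
\]
and their distance to $\YY$ tends to zero as $m\to\infty$. Choosing successively $\varepsilon=1/j$, then $N$, and then $m$, we obtain semi-normalized disjointly supported functions $u_j$, with $u_j$ supported on $\{\abs{\pp-r}<1/j\}$, and $w_j\in\YY$ with $\norm{w_j-u_j}\le2^{-j}$.

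By Lemma~\ref{lem:blocks} and the Hahn--Banach theorem, $(u_j)$ is complemented and equivalent to the $\ell_r$-basis. By the small perturbation principle, so is a tail of $(w_j)$.
\end{proof}

\begin{theorem}\label{thm:subspace}
Let $\pp\colon\Omega\to[1,\infty]$ be a variable exponent on a $\sigma$-finite measure space. Every infinite-dimensional complemented subspace of $L_{\pp}$ contains a complemented copy of $\ell_r$ for some $r\in\Lambda(\pp)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:subsym}, it suffices to find some $r\in[1,\infty]$. Suppose that an infinite-dimensional complemented subspace $\YY$ has no complemented copy of any $\ell_r$. This property passes to finite-codimensional subspaces.

Since $\ell_\infty$ is injective, it does not embed into $\YY$. By Lemma~\ref{lem:cut} we may assume that $\pp^+<\infty$. Then $\YY^*$ complementably embeds into $L_{\pp'}$, and it has no copy of $\ell_\infty$ by \ref{B:BP}. By Lemma~\ref{lem:cut} again, a finite-codimensional subspace of $\YY^*$ complementably embeds into the reflexive space $L_{\pp'}(\{\pp'\le k\})$ for some $k$. So $\YY$ is reflexive and, after dualizing, we may also assume that $\pp^->1$.

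The restriction $U$ of $\chi_{\{\pp\ge2\}}$ to $\YY$ is strictly singular. Indeed, suppose that it is an isomorphism on an infinite-dimensional closed subspace $\YY_0$. Lemma~\ref{lem:subproj} gives a projection $\Pi_0$ of $L_{\pp}(\{\pp\ge2\})$ onto a copy of $\ell_r$ inside $U(\YY_0)$. Then $(U|_{\YY_0})^{-1}\Pi_0U$ projects $\YY$ onto a copy of $\ell_r$.

Let $\Pi$ be a projection onto $\YY$. The operator $\Id_\YY-\Pi U$ factors through $L_{\pp}(\{\pp<2\})$. By \ref{B:Fred}, a finite-codimensional subspace $\YY_1$ of $\YY$ complementably embeds into this space. By Lemma~\ref{lem:subproj}, applied to $\pp'$ on $\{\pp<2\}$, the space $\YY_1^*$ has a complemented copy of $\ell_s$ for some $2\le s<\infty$. By reflexivity, $\YY_1$ has a complemented copy of $\ell_{s'}$, a contradiction.
\end{proof}

\begin{corollary}
Let $\pp,\pq\ge1$ be variable exponents.
\begin{enumerate}[label=(\roman*)]
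\item The prime Banach spaces that complementably embed into $L_{\pp}$ are the spaces $\ell_r$, $r\in\Lambda(\pp)$.
\item Some infinite-dimensional space complementably embeds into both $L_{\pp}$ and $L_{\pq}$ if and only if $\Lambda(\pp)\cap\Lambda(\pq)\ne\emptyset$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:subspace}, Corollary~\ref{cor:subsym} and the fact that $\ell_r$ is prime for $1\le r\le\infty$ \cite[Section~2.a]{LT1}.
\end{proof}

\section{Complemented function spaces}\label{sec:functions}\noindent
Let $\pq$ be a variable exponent on a nonatomic measure space $(\Theta,\nu)$. As before, we take $\nu$ to be a probability measure. We write $\langle f,g\rangle=\int_\Theta fg\,d\nu$. The following lemma is the reason why Theorem~\ref{thm:link} was proved for links and not only for projections.

\begin{lemma}\label{lem:signs}
Suppose that $\pq$ takes values in a compact set $K\subseteq(1,\infty)$. Let $U$ be an operator on $L_{\pq}$ that factors through a space $L_{\pp}$ with $\pp^->0$ and $\Lambda(\pp)\cap K=\emptyset$. Given a finite partition of $\Theta$, there is $\sigma\colon\Theta\to\{-1,1\}$ with null integral over each of its cells such that $\operatorname{Re}\langle U\sigma,\sigma\rangle\le1/2$.
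\end{lemma}

\begin{proof}
Given an integer $m\ge2$, call a set $A$ \emph{$m$-regular} if $m^{-2}\le\nu(A)\le2m^{-2}$ and the oscillation of $1/\pq$ on $A$ is at most $1/m$. If $p\le q$ are the essential bounds of $\pq$ on such a set, then
\begin{equation}\label{eq:regular}
\norm{\chi_A}_{\pq}\norm{\chi_A}_{\pq'}\le\nu(A)^{1/q}\nu(A)^{1-1/p}\le m^{2/m}\nu(A)\le3\nu(A).
\end{equation}
Let $\gamma_m$ be the supremum of $\abs{\langle Uh,h\rangle}/\nu(A)$ over all $m$-regular sets $A$ and real functions $h$ with $\abs{h}=\chi_A$. We claim that $\gamma_m\to0$.

Suppose not. By \eqref{eq:regular}, there are $m_j\to\infty$, $m_j$-regular sets $A_j$, and normalized functions $f_j\in L_{\pq}(A_j)$ and $f_j'\in L_{\pq'}(A_j)$ with $\inf_j\abs{\langle Uf_j,f_j'\rangle}>0$. Passing to a subsequence, there is $q\in K$ with $\abs{1/\pq-1/q}\le1/j$ on $A_j$. Both norms are order continuous and $\nu(A_j)\to0$. So, passing to a further subsequence and removing $\bigcup_{i>j}A_i$ from the supports of $f_j$ and $f_j'$, we may assume that the sets $A_j$ are pairwise disjoint, while the lower bound persists.

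By Lemma~\ref{lem:blocks}, the maps $\ee_j\mapsto f_j$ and $f\mapsto(\langle f,f_j'\rangle)_{j=1}^\infty$ are bounded from $\ell_q$ into $L_{\pq}$ and from $L_{\pq}$ into $\ell_q$. Composing them with the two factors of $U$ gives a link between $\ell_q$ and $L_{\pp}$. By Theorem~\ref{thm:link}, $q\in\Lambda(\pp)$. This contradiction proves the claim.

Suppose that the given partition has $d$ cells. Refine it according to the integer part of $m/\pq$, which gives at most $dm$ cells. The union $A_0$ of those of measure less than $m^{-2}$ satisfies $\nu(A_0)\le d/m$. Split each of the other cells into $m$-regular sets, and let $A_1,\dots,A_l$ be all the resulting sets. For $0\le i\le l$ choose a real function $h_i$ with $\abs{h_i}=\chi_{A_i}$ and null integral over each of the original cells.

The average of $\langle U\sigma,\sigma\rangle$ over all the functions $\sigma=\sum_{i=0}^l\pm h_i$ is $\sum_{i=0}^l\langle Uh_i,h_i\rangle$. Its modulus is at most
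\[
\gamma_m+2\norm{U}\norm{\chi_{A_0}}_{\pq}\norm{\chi_{A_0}}_{\pq'},
\]
which tends to zero as $m\to\infty$. So, for large $m$, one of these functions $\sigma$ has the required property.
\end{proof}

\begin{theorem}\label{thm:distribution}
Let $\pp$ be any variable exponent on a $\sigma$-finite measure space $(\Omega,\Sigma,\mu)$, and let $\pq$ be a variable exponent on a nonatomic $\sigma$-finite measure space $(\Theta,\nu)$. Suppose that $L_{\pq}$ complementably embeds into $L_{\pp}$. Then, for every Borel set $K\subseteq(1,\infty)\setminus\{2\}$,
\[
\mu(\pp^{-1}(K)\setminus\Omega_d)=0\quad\Longrightarrow\quad\nu(\pq^{-1}(K))=0.
\]
\end{theorem}

\begin{proof}
Suppose that the implication fails for $K$. By inner regularity we may assume that $K$ is compact and, after restricting $\pq$, that $\pq$ takes values in $K$. By Lemma~\ref{lem:zero} we may assume that $\pp^->0$. Let $T\colon L_{\pq}\to L_{\pp}$ and $V\colon L_{\pp}\to L_{\pq}$ satisfy $VT=\Id$.

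Let $K_n$ be the set of points within distance $\varepsilon/n$ of $K$, where $\varepsilon>0$ is so small that the compact set $K_1$ lies in $(1,\infty)\setminus\{2\}$. Put $H_n=\pp^{-1}(K_n)$. Then
\begin{equation}\label{eq:shrink}
\lim_n\mu(H_n\setminus\Omega_d)=0.
\end{equation}
Since $K$ is interior to $K_n$ and $2\notin K$, the set $\Lambda(\pp|_{\Omega\setminus H_n})$ does not meet $K$. So Lemma~\ref{lem:signs} applies to $U_n=V\chi_{\Omega\setminus H_n}T$. Using it at the $n$th step with the partition generated by $\sigma_1,\dots,\sigma_{n-1}$, we construct a Rademacher sequence $(\sigma_n)_{n=1}^\infty$ over $\Theta$ with
\[
\operatorname{Re}\langle U_n\sigma_n,\sigma_n\rangle\le1/2,\quad n\in\NN.
\]

By Khintchine's inequalities, $x_n=T\sigma_n$ and $x_n^*(f)=\langle Vf,\sigma_n\rangle$ define a link between $\ell_2$ and $L_{\pp}$. Its masses satisfy
\[
m_n(H_n)\ge\abs{x_n^*(x_n\chi_{H_n})}=\abs{1-\langle U_n\sigma_n,\sigma_n\rangle}\ge1/2.
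\]
On the other hand, $2\notin K_1$, so Corollary~\ref{cor:equi} applies with $H=H_1$. It gives $m_n(H_n\cap\Omega_d)\to0$ and, in view of \eqref{eq:shrink}, also $m_n(H_n\setminus\Omega_d)\to0$. This is a contradiction.
\end{proof}

The index $2$ must be excluded, because $L_2[0,1]\simeq\ell_2$.

\begin{corollary}
Let $q\in(1,\infty)\setminus\{2\}$. Then $L_q[0,1]$ complementably embeds into $L_{\pp}$ if and only if $\mu(\{\pp=q\}\setminus\Omega_d)>0$.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{thm:distribution}. Sufficiency holds because every nonzero nonatomic $L_q$-space has a complemented copy of $L_q[0,1]$.
\end{proof}

\begin{corollary}\label{cor:class}
Let $\lambda$ be the Lebesgue measure, and let $\pp,\pq\colon[0,1]\to(1,\infty)$ be injective Borel functions. Then $L_{\pq}$ complementably embeds into $L_{\pp}$ if and only if $\pq(\lambda)\ll\pp(\lambda)$. Moreover, the following are equivalent.
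\begin{itemize}
\item $L_{\pp}$ and $L_{\pq}$ are isomorphic as Banach spaces.
\item The distributions $\pp(\lambda)$ and $\pq(\lambda)$ have the same null sets.
\item $L_{\pp}$ and $L_{\pq}$ are lattice isometric.
\end{itemize}
\end{corollary}

\begin{proof}
Neither distribution charges $\{2\}$. So, by Theorem~\ref{thm:distribution}, a complemented embedding of $L_{\pq}$ into $L_{\pp}$ forces $\pq(\lambda)\ll\pp(\lambda)$.

An injective Borel map sends Borel sets to Borel sets. Hence $L_{\pp}$ is lattice isometric to the space with exponent $p\mapsto p$ over $((1,\infty),\pp(\lambda))$, and similarly for $\pq$. If $\pq(\lambda)\ll\pp(\lambda)$, a change of density identifies $L_{\pq}$ with a band of $L_{\pp}$. This band is the whole space when the two measures have the same null sets.
\end{proof}

\begin{example}
For $0<t<1$, let $\beta_t$ be the distribution of $3+\sum_{n=1}^\infty2^{-n}\xi_n$, where the $\xi_n$ are independent $\{0,1\}$-valued random variables with mean $t$. These measures are nonatomic and have support $[3,4]$. They are pairwise singular by the strong law of large numbers. Let $\pp_t\colon[0,1]\to[3,4]$ be the inverse of the distribution function of $\beta_t$.

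Each $\pp_t$ is continuous and strictly increasing, and $\Lambda(\pp_t)=\{2\}\cup[3,4]$. So all the spaces $L_{\pp_t}$ have the same complemented subsymmetric basic sequences. Nevertheless, by Corollary~\ref{cor:class}, none of them complementably embeds into another.
\end{example}

\end{document}
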